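\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\title{Bessel Models for Arbitrary Admissible Representations and Arbitrary Stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
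Bessel functionals for a generic character of an abelian nilradical are studied on all admissible representations, with no compactness condition on the stabilizer. The leading term at infinity of the Bessel functions is shown to embed an explicit subquotient of the Harish-Chandra module as a dense subspace of the Bessel quotient. For linear groups of tube type this yields an algebraic description of the Bessel models for every generic character and every finite dimensional representation of its stabilizer. For compact stabilizer it yields an exact formula in terms of $K$-multiplicities.
\end{abstract}

\section{Introduction.}

The Fourier coefficients of an automorphic form on the upper half plane are governed by Whittaker functionals. Let $\lambda$ be one, for the character $e^{ix}$, on an irreducible representation $(\pi,V)$ of $SL(2,\R)$. If $v$ has weight $\kappa$ under $K=SO(2)$, then
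\[
\lambda\big(\pi(\operatorname{diag}(y^{1/2},y^{-1/2}))v\big)=(c(v)+o(1))\,y^{\kappa/2}e^{-y}\qquad(y\to\infty).
\]
The raising operator $E$ satisfies $c(Ev)=-2c(v)$. So the analytic object $\lambda$ produces an algebraic one, a linear form on $V_K/(E+2)V_K$. We will show that the same passage to the leading term determines the functionals that govern the Fourier coefficients of Siegel modular forms, holomorphic or not, and their analogues for other groups.

Let $P=MN$ be a parabolic subgroup with abelian nilradical, defined by a three dimensional simple subalgebra (TDS) as in section 2. Let $\chi$ be a unitary character of $N$ with open $M$-orbit, and let $M_\chi$ be its stabilizer. Throughout, $(\pi,V)$ is an admissible, finitely generated, smooth Fr\'echet representation of moderate growth. Put
\[
V_\chi=V\big/\,\overline{\operatorname{span}}\{\pi(n)w-\chi(n)w\}.
\]
The continuous dual $Wh_\chi(V)$ of $V_\chi$ is the space of Bessel functionals. For a representation $\tau$ of $M_\chi$, let $Wh_{\chi,\tau}(V)$ be the space of continuous $M_\chi$-maps $V_\chi\to\tau$.

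The main theorem of Gomez and Wallach [GW] assumes that $G$ is of tube type, that $M_\chi$ is compact, and that $V$ is induced from a representation $\sigma$ of $M$. It identifies $Wh_\chi(V)$ with the dual of $\sigma$ by continuing Jacquet integrals. For a general irreducible $V$ it gives an upper bound. Gomez [G] points out that the theorem is false as stated for noncompact $M_\chi$. He gives a version for induced $V$ and infinite dimensional tempered $\tau$, when $M_\chi$ has compact center. Highest weight modules were treated by Wallach [W2] and by Yamashita [Y], who used the Cayley transform for this purpose. Various series for $GSp_4(\R)$ are treated in [PS] and [PT].

In this paper $V$ need not be induced, $M_\chi$ need not be compact, and $G$ need not be Hermitian. The Cayley transform of $Lie(N)_\C$ splits under the Cartan involution into a compact part $\fk_2$ and a noncompact part $\fs_2$, and $\chi$ becomes a linear form $\psi$ on $\fs_2$. We set
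\[
\cC(V_K)=(V_K)^{\fk_2}\Big/\sum_{x\in\fs_2}(x-\psi(x))(V_K)^{\fk_2}.
\]
Our main result, Theorem \ref{main}, says that the leading term at infinity defines a natural equivariant map
\[
\beta:\cC(V_K)\longrightarrow V_\chi
\]
\emph{which is injective and has dense image.}

In section 6 we apply this to the groups of tube type. For the characters of [GW] we have $M_\chi=K\cap M$, and we prove that for every $V$ and every $K$-type $\mu$
\[
\sum_\tau[\mu|_{M_\chi}:\tau]\,\dim Wh_{\chi,\tau}(V)=\dim\Hom_K(\mu\otimes\xi^n,V)\qquad(n\gg0).
\]
Here $\xi$ is a fixed character of $K$, equal to $\det^2$ for the symplectic groups. If $G$ is linear and $\chi$ has any signature, we prove that
\[
Wh_{\chi,\tau}(V)\cong\Hom_{Lie(M_\chi),\,K\cap M_\chi}(\cC(V_K),\tau)
\]
for every $V$ and every finite dimensional $\tau$. We do not prove this last statement outside tube type, and we do not treat nonabelian nilradicals.

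Sections 2 and 3 are algebraic. The functor $\cC$ is an elementary relative of Losev's restriction functor to finite $W$-algebras (see [LY]), although that theory is not used. Section 4 contains the analysis. The growth estimate there rests on the crown domain and is essentially contained in the work of Kr\"otz and Stanton [KS] and Simon [S]. The central step is a decay estimate of Agmon type along a ray of $K$-types, which is strong enough to make a Stieltjes moment problem determinate. This gives the density of the image. Injectivity is proved in section 5 using distribution boundary values of $K$-finite vectors, of the kind studied in [FNO] and [S].

\section{The groups and the characters.}

Let $G$ be a connected semisimple Lie group with finite center. Let $\theta$ be a Cartan involution with fixed group $K$, and write $\fg=\fk\oplus\fs$. We write $gx$ for $Ad(g)x$. Fix a standard basis $e,h,f$ of a TDS in $\fg$ such that $\theta e=-f$ and the eigenvalues of $\ad h$ are $-2,0,2$. Call the eigenspaces $\bar\fn,\fm,\fn$. Let $M$ be the centralizer of $h$, and put $N=\exp\fn$, $P=MN$, $K_M=K\cap M$. Scale the Killing form $B$ so that $B(e,f)=1$, and set $\langle x,x'\rangle=-B(x,\theta x')$. Our character is
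\[
\chi(\exp x)=e^{i\langle e,x\rangle},\qquad x\in\fn.
\]
We also write $\chi$ for the point $\langle e,\cdot\rangle$ of $\fn^*$. The group $M_\chi$ is the centralizer of the TDS. Put $\fz=Lie(M_\chi)$ and $K_\chi=K\cap M_\chi$.

Up to $M$-conjugacy, every character of $N$ with open orbit arises in this way from a TDS with the same $h$. Indeed, the corresponding element of $\bar\fn$ lies in the open complex orbit, so it belongs to a real TDS with $h$. By Mostow's theorem this TDS is $M$-conjugate to a $\theta$-stable one.

The examples include all groups of tube type with all generic characters. For $Sp(n,\R)$ and a form of signature $(p,q)$ one has $M_\chi=O(p,q)$. Further examples are $SL(2n,\R)$, $SL(2n,\mathbb H)$, $SO(p,q)_o$, $Sp(n,n)$, split $E_7$, and the complexifications of these groups.

Let $J$ be the space of equivariant linear maps from the TDS to $\fg$, and write $x_u=u(x)$ for $u\in J$. Then $\fg=\fz\oplus e_J\oplus h_J\oplus f_J$. By the Kantor--Koecher--Tits construction, the rule $[h_u,e_{u'}]=2e_{u\circ u'}$ makes $J$ a unital Jordan algebra. Let $J_\pm$ be the eigenspaces of the automorphism $u\mapsto\theta u\theta$. Then
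\[
\fm\cap\fs=(\fz\cap\fs)\oplus h_{J_+},\qquad \fm\cap\fk=(\fz\cap\fk)\oplus h_{J_-},\qquad e_{J_+}\perp e_{J_-}.
\]
Put $d=\dim J_-=\dim K_M/K_\chi$.

Since $\ad h_u$ is symmetric for $u\in J_+$, the algebra $J_+$ is Euclidean. Its symmetric cone is identified with
\[
\mathcal O=\{\chi\circ Ad(\exp h_u)\mid u\in J_+\}\subset\fn^*.
\]
The cone is self dual ([FK], Theorem III.2.1), so
\begin{equation}\label{cone}
\overline{\mathcal O}=\{\zeta\in\fn^*\mid \zeta(e_{J_-})=0\text{ and }\zeta(\exp(h_u)e)\ge0\text{ for all }u\in J_+\}.
\end{equation}

The Cayley transform of $e,h,f$ is the standard basis
\[
E=\tfrac12(h+i(e+f)),\qquad H=-i(e-f),\qquad F=\tfrac12(h-i(e+f)).
\]
Let $\fk_j$ and $\fs_j$ be the $j$-eigenspaces of $\ad H$ in $\fk_\C$ and $\fs_\C$. Then $\fs_2$ is spanned by $E_{J_+}$ and $\fk_2$ by $E_{J_-}$. Likewise $\fk_0$ is spanned by $\fz\cap\fk$ and $H_{J_+}$, and $\fs_0$ by $\fz\cap\fs$ and $H_{J_-}$. The automorphism $\gamma=\exp(\ad F)$ fixes $\fz$ and satisfies
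\begin{equation}\label{gamma}
\gamma E_u=2ie_u,\qquad \gamma H_u=h_u-2ie_u.
\end{equation}
Define $\psi(x)=-2B(F,x)$ for $x\in\fs_2$, so that $\psi(E_u)=-2\langle e,e_u\rangle$. We extend $\psi$ to a character of $S(\fs_2)$. Let $L$ be the centralizer of $H$ in $K$.

\begin{lemma}\label{delta}
The $L_\C$-orbit of $\psi$ in $\fs_2^*$ is open, with stabilizer $(K_\chi)_\C$. Its complement is the zero set of a homogeneous $L$-semi-invariant $\Delta\in S(\fs_2)$. If $\zeta\in\overline{\mathcal O}\setminus\mathcal O$, then $\Delta$ vanishes at the linear form $E_u\mapsto\zeta(e_u)$.
\end{lemma}

\begin{proof}
The orbit is open because $[\fk_0,F]=\fs_{-2}$. The stabilizer is the centralizer in $K_\C$ of $H$ and $F$, hence of the TDS. It is stable under complex conjugation, so it equals $(K_\chi)_\C$. This group is reductive. Therefore the orbit is affine and its complement is an $L_\C$-stable hypersurface. The equation is homogeneous because $H\in\fk_0$.

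The real form $(\fz\cap\fk)+H_{J_+}$ of $\fk_0$ acts on $J_+$ by derivations and multiplications. The group that it generates preserves the cone. So the real orbit of a boundary point is not open, and neither is its complex orbit.
\end{proof}

\section{The Cayley transformed coinvariants.}

Let $W$ be an $S(\fs_2)$-module with a compatible locally finite action of $L$. We write $W_\psi=W/(\ker\psi)W$.

\begin{lemma}\label{local}
The functor $W\mapsto W_\psi$ is exact. If $\mathcal N\subset W_\psi$ is a nonzero $K_\chi$-submodule, then there is a finite dimensional $L$-stable subspace $Y\subset W$ that maps into $\mathcal N$ and is not annihilated by any power of $\Delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{delta}, $W[\Delta^{-1}]$ is an equivariant quasicoherent sheaf on the affine variety $L_\C/(K_\chi)_\C$. It is therefore the space of regular sections of the homogeneous bundle with fiber $W_\psi$, and passage to the fiber is exact. Take a nonzero section of the subbundle with fiber $\mathcal N$. After multiplication by a power of $\Delta$ it comes from some $v\in W$. Let $Y$ be the span of $Lv$.
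\end{proof}

For a $(\fg,K)$-module $X$ put $X^{(n)}=\{v\in X\mid(\fk_2)^nv=0\}$. These subspaces exhaust $X$ and are stable under $\fs_2$ and $L$. In an irreducible $K$-module, the $\fk_2$-invariants form the top eigenspace of $H$. Define
\[
\cC(X)=(X^{(1)})_\psi .
\]
This is an exact functor. By Lemma \ref{local}, $\cC(X)=(X_\psi)^{\fk_2}\subset(X^{(2)})_\psi\subset X_\psi$.

The group $K_\chi$ acts on $\cC(X)$. If $z\in\fz\cap\fs$, then $[z,\fk_2]\subset\fs_2\cap\ker\psi$ and $[z,\fs_2]\subset\fk_2$. So for $v\in X^{(1)}$ we have $zv\in X^{(2)}$. Moreover the class of $zv$ in $X_\psi$ lies in $\cC(X)$ and depends only on the class of $v$. In this way every $z\in\fz$ defines an operator on $\cC(X)$. For $X=V_K$, Theorem \ref{main} will show in particular that these operators satisfy the relations of $\fz$.

The next lemma uses a variant of the operator $Q$ of [GW, section 3].

\begin{lemma}\label{Q}
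Let $X'\subset X$ be a subspace that contains $X^{(1)}$ and is stable under $\fs_2$ and $H_{J_-}$. Assume that $\delta v\in X'$ implies $v\in X'$ whenever $\delta\in S(\fs_2)$ and $\psi(\delta)\ne0$. Then $X'=X$.
\end{lemma}

\begin{proof}
We may assume $d>0$. Let $u_1,\dots,u_d$ be a basis of $J_-$, and put $Y_a=E_{u_a}$, $Z_a=H_{u_a}$. The elements $p_{ab}=[Y_a,Z_b]=-2E_{u_a\circ u_b}$ lie in $\fs_2$, and $\psi(p_{ab})=-4\langle e_{u_a},e_{u_b}\rangle$. Thus $\delta=\det(p_{ab})$ has $\psi(\delta)\neq0$. Let $(c_{ab})$ be the adjugate matrix and set $Q=\sum c_{ab}Z_aY_b$.

Let $v\in X^{(n+1)}$ with $n\geq1$. Moving $Z_a$ to the left, and using that $\fk_2+\fs_2$ is abelian, we get
\[
Y_{b_1}\cdots Y_{b_n}Qv=\sum_{t=1}^n\sum_{a,b}p_{b_ta}c_{ab}Y_b\prod_{t'\ne t}Y_{b_{t'}}v=n\delta\,Y_{b_1}\cdots Y_{b_n}v .
\]
So $Qv-n\delta v\in X^{(n)}$. Also $Y_bv\in X^{(n)}$. If $X^{(n)}\subset X'$, it follows that $\delta v\in X'$, and hence $v\in X'$.
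\end{proof}

\section{Some estimates.}

From now on $X=V_K$, and $[w]$ is the image of $w\in V$ in $V_\chi$. For $v\in X$ put
\[
v_j=F^jv/j!,\qquad e^{sF}v=\sum_{j\ge0}s^jv_j.
\]
The letters $C$ and $\epsilon$ denote positive constants that may change from line to line.

\begin{lemma}\label{growth}
If $v\in X$ and $p$ is a continuous seminorm on $V$, then $p(v_j)\le C(1+j)^C$.
\end{lemma}

\begin{proof}
Let $P_o=M_oA_oN_o$ be a minimal parabolic subgroup. For a finite dimensional $P_o$-module $\mathcal E$, let $I(\mathcal E)$ be the space of smooth $\phi:G\to\mathcal E$ with $\phi(bg)=b\phi(g)$ for $b\in P_o$. By the Casselman--Wallach theorem ([W1], Chapter 11), $V$ is a quotient of some $I(\mathcal E)$. So we may take $V=I(\mathcal E)$.

Let $G'$ be the adjoint group of $\fg_\C$. Multiplication makes $N_{o,\C}\times A_{o,\C}\times K_\C$ a finite Galois covering of an affine open subset of $G'$. Since $G'$ has finite Picard group, this subset is $\{D\ne0\}$ for a regular function $D$. By a theorem of Huckleberry [Hu] (see also [M]), it contains $g\exp(ix)$ whenever $g\in G$, $x\in\fs$, and the spectrum of $\ad x$ lies in $(-\pi/2,\pi/2)$.

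A computation in $SL(2,\C)$ shows that for $|s|<1$ we have $\exp(sF)\in SL(2,\R)\exp(ith)SO(2,\C)$ with $|t|<\pi/4$. Thus for $k\in K$ and $|s|<1$,
\[
k\exp(sF)=n(s)\exp(a(s))k(s),
\]
where $(n(s),a(s),k(s))$ is holomorphic with value $(1,0,k)$ at $0$.

The function $D(k\exp sF)$ is a polynomial in $s$ of bounded degree with no zero in the disc. So its modulus is at least $\epsilon(1-|s|)^C$, uniformly in $k$. Regular functions on the covering are integral over $\C[G'][D^{-1}]$, so they are $O((1-|s|)^{-C})$ along our lift. For each restricted root $\alpha$, a fixed power of $e^{\alpha(a(s))}$ is a rational function of bounded degree without zeros or poles in the disc. Hence $\operatorname{Im}a(s)$ is bounded.

It follows that $n(s)e^{a(s)}v(k(s))=O((1-|s|)^{-C})$. The Taylor coefficients of this function are the $v_j(k)$, so Cauchy's inequality bounds $\sup_K|v_j|$ by $C(1+j)^C$. The $K$-types occurring in $v_j$ have highest weights of length $O(1+j)$. Hence every Sobolev norm on $K$ obeys a bound of the same form.
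\end{proof}

Put $a_y=\exp(\frac12(\log y)h)$. For $k\in K_M$ put
\[
q(k)=1-\langle e,ke\rangle=\tfrac12|ke-e|^2.
\]
The variables $s$ and $y$ will always be related by $y=(1-s)^{-1}$. The following is a form of the classical multiplication theorem for Whittaker functions.

\begin{lemma}\label{mult}
If $v\in X$, $Hv=\kappa v$, $k\in K_M$ and $0\le s<1$, then
\[
[\pi(k)e^{sF}v]=y^{-\kappa/2}e^{(y-1)(1-q(k))}[\pi(a_y)\pi(k)v].
\]
\end{lemma}

\begin{proof}
Call the right side $R_s(v)$. We have $h=H+2F+2ie$, and
\[
[\pi(ka_y)ev]=iy(1-q(k))[\pi(ka_y)v].
\]
These give $\frac{d}{ds}R_s(v)=R_s(Fv)$. So the two sides have the same Taylor series at $s=0$. Both are real analytic on $[0,1)$, by Lemma \ref{growth} and the analyticity of $K$-finite vectors.
\end{proof}

We now come to the decay estimate. The Casimir operator $\Omega$ satisfies a polynomial equation on $V$. So the continuous seminorms $p$ for which $\Omega$ is bounded define the topology. Fix one, and let $\mathcal B$ be the Banach space of $p$-bounded elements of $Wh_\chi(V)$. For $\Phi\in C^\infty(K_M,\mathcal B)$, $w\in V$ and $m\in M$ set
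\[
\Psi_{\Phi,w}(m)=\int_{K_M}\Phi(k)\big(\pi(km)w\big)\,dk,
\]
where $dk$ has mass $1$. Given $A\ge1$ and an integer $l\ge1$, put
\[
\|\Phi\|_n=\sup\,(Al)^{-t}\|z_1\cdots z_t\Phi(k)\|.
\]
The supremum is over $k\in K_M$, $0\le t\le n$, and unit vectors $z_1,\dots,z_t\in\fm\cap\fk$, acting as left invariant vector fields. Finally let $U_r=\{k\in K_M\mid|ke-e|<r\}$, and write $|m|=|\log m|$ for $m$ near $1$.

\begin{proposition}\label{agmon}
The following holds for all sufficiently small $r>0$, where smallness depends only on $G$ and the TDS. Given $v\in X$, $p$ and $A$, there is $C$ such that
\[
|\Psi_{\Phi,v_j}(m)|\le Cj^C2^{-l}\|\Phi\|_{2l}
\]
whenever $\operatorname{supp}\Phi\subset U_r$, $|m|\le r$, $l\geq 1$ and $j\ge Cl^2$.
\end{proposition}

\begin{proof}
In this proof $C_0$ denotes constants that depend only on $G$ and the TDS. We may assume that $Hv=\kappa v$, and we may increase $A$.

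Take orthonormal bases $x_a$ of $\fn$, $z_b$ of $\fm\cap\fk$, and $z'_b$ of $\fm\cap\fs$. Put $\eta_a=x_a+\theta x_a\in\fk$. The element $z_0=\sum[x_a,\theta x_a]$ is central in $\fm$, and
\[
\Omega=\Big(\sum z_b'^2-\sum z_b^2+z_0\Big)+2\sum x_a^2-2\sum x_a\eta_a .
\]
The expression in parentheses is central in $U(\fm)$. Let $\mathcal L$ be the right invariant operator $\sum z_b'^2+\sum z_b^2+z_0$ on $M$. It is real and elliptic, with no constant term. Fix $m$ near $1$ and put $c_a(k)=\langle e,kmx_a\rangle$. The formula for $\Omega$ gives
\[
\mathcal L\Psi_{\Phi,w}(m)=\Psi_{\Phi',w}(m)+2i\sum_a\Psi_{c_a\Phi,\eta_aw}(m),
\]
where $\Phi'=\Phi\circ\Omega+2\sum z_b^2\Phi+2\sum c_a^2\Phi$. Write $c_a=\langle e,x_a\rangle+c_a'$. Since $2i\sum\langle e,x_a\rangle\eta_a=2i(e-f)=-2H$, we obtain
\begin{equation}\label{pde}
(\mathcal L-4j)\Psi_{\Phi,w}(m)=\Psi_{\Phi',w}(m)-2\Psi_{\Phi,(H+2j)w}(m)+2i\sum_a\Psi_{c_a'\Phi,\eta_aw}(m).
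\end{equation}

Let $|m|\le2r$. Then $|c'_a|\le C_0r$ on $U_r$, and the derivatives of $c_a'$ of order $t\geq1$ are bounded by $C_0^t$. For $n\le2l$ and $A$ large, Leibniz's rule gives
\[
\|c_a'\Phi\|_n\le\big(C_0r+(1+C_0/(Al))^{2l}-1\big)\|\Phi\|_n\le2C_0r\|\Phi\|_n.
\]
Similarly $\|\Phi'\|_{n-2}\le Cl^2\|\Phi\|_n$.

Choose a $K$-invariant continuous Hilbert norm on $V$ with $p(\pi(m')w)\le\|w\|$ for all $m'=km$ with $k\in K_M$, $|m|\le2r$. Let $X_0$ be the span of $Kv$, and let $X_j=U_j(\fg)X_0$. For $0\le n\le l$, let $X_{j,n}$ be the sum of the $H$-eigenspaces of $X_j$ with eigenvalue within $2n$ of $\kappa-2j$. Then $v_j\in X_{j,0}$ and $\eta_aX_{j,n}\subset X_{j,n+1}$. The norm of a normal operator is its spectral radius, so for $w\in X_{j,n}$
\[
\|\eta_aw\|\le(C_0j+C)\|w\|,\qquad\|(H+2j)w\|\le(|\kappa|+2l)\|w\|.
\]
Let $S_n$ be the supremum of $|\Psi_{\Phi,w}(m)|$ over all data with
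\[
\operatorname{supp}\Phi\subset U_r,\quad\|\Phi\|_{2(l-n)}\le1,\quad w\in X_{j,n},\quad\|w\|\le1,\quad|m|\le r(1+n/l).
\]
Clearly $S_l\le1$.

Let $n<l$, let $\Phi,w,m_0$ be data for $S_n$, and put $\Psi=\Psi_{\Phi,w}$. Consider the ball of radius $r/l$ about $m_0$, in exponential coordinates. On it, (\ref{pde}) and the bounds above give
\[
|\Psi|\le S_{n+1},\qquad|(\mathcal L-4j)\Psi|\le(C_0rj+Cl^2)S_{n+1}.
\]
Multiplying by a phase, we may assume $\Psi(m_0)\ge0$. The function
\[
\operatorname{Re}\Psi(m)-2S_{n+1}(l/r)^2|\log m-\log m_0|^2
\]
attains its maximum over the ball at an interior point $m_1$. There we have $\operatorname{Re}\Psi(m_1)\ge\Psi(m_0)$ and $\mathcal L\operatorname{Re}\Psi(m_1)\le Cl^2S_{n+1}$. Therefore
\[
4jS_n\le(C_0rj+Cl^2)S_{n+1}.
\]
If $C_0r\le1$ and $j\ge Cl^2$, then $S_n\le S_{n+1}/2$. So $S_0\le2^{-l}$, and Lemma \ref{growth} finishes the proof.
\end{proof}

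We fix such an $r$, small enough for two further properties. The map $k\mapsto k^{-1}e$ identifies $K_\chi\backslash K_M$ with an orbit whose tangent space at $e$ is $e_{J_-}$. First, by the analytic Morse lemma, $K_\chi\backslash U_r$ has analytic coordinates $x\in\R^d$ with $q=|x|^2$. Let $\varrho$ be the left $K_\chi$-invariant analytic function for which $\varrho\,dk$ pushes forward to $dx$. Second, put
\[
\omega_u(k)=-2\langle e,ke_u\rangle\qquad(u\in J).
\]
As $u$ runs through a basis of $J_-$, the $\omega_u$ are also coordinates on $K_\chi\backslash U_r$, centered at the base point. For $u\in J_+$, the function $\omega_u-\psi(E_u)$ vanishes to second order on $K_\chi$. We put $U=U_{r/2}$.

We will use Ehrenpreis cutoff functions ([H\"o], sections 1.4 and 8.4). These are smooth functions $0\le\rho_l\le1$ on $\R$, equal to $1$ on $[-r^2/8,r^2/8]$ and supported in $[-r^2/4,r^2/4]$, with $|\rho_l^{(t)}|\le C(Cl)^t$ for $t\le2l$. Bounds of this form, with $C$ independent of $l$, hold for any fixed analytic function on a compact set. They are preserved by products and by composition with a fixed analytic map.

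\begin{corollary}\label{rapid}
If $\operatorname{supp}\Phi\subset U$ and $v\in X$, then $\Psi_{\Phi,v_j}(m)=O(j^{-n})$ for every $n$. The estimate is uniform for $|m|\le r$ and for $\Phi$ in a bounded subset of $C^\infty(K_M,\mathcal B)$.
\end{corollary}

\begin{proof}
Let $\Phi_l$ be the part of the Peter--Weyl series of $\Phi$ coming from representations whose weights have length at most $l$. For a suitable $A$, the norms $\|\rho_l(q)\Phi_l\|_{2l}$ are bounded. Also $\Phi-\rho_l(q)\Phi_l=\rho_l(q)(\Phi-\Phi_l)$ is uniformly $O(l^{-n})$ for every $n$. Take $l=\lfloor\sqrt{j/C}\rfloor$. Apply Proposition \ref{agmon} to the first piece and Lemma \ref{growth} to the second.
\end{proof}

Suppose that $v$ lies in an irreducible $K$-submodule of $X$, and let $\kappa$ be the largest eigenvalue of $H$ on that submodule. Define
\[
\Gamma_v(s)=y^{-(\kappa+d)/2}e^{y-1}[\pi(a_y)v],\qquad0\le s<1.
\]

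\begin{proposition}\label{asym}
We have $\Gamma_v(s)=\sum g_js^j$, where $g_j=O(e^{-\epsilon\sqrt j})$ in each continuous seminorm of $V_\chi$. In particular $\Gamma_v$ is smooth on $[0,1]$. If $\lambda\in Wh_\chi(V)$ and $\lambda\circ\Gamma_v$ vanishes to infinite order at $s=1$, then $\lambda(v)=0$.
\end{proposition}

\begin{proof}
Let $v^b$ be a basis of the $K$-submodule with $Hv^b=(\kappa-2n_b)v^b$. The $n_b$ are nonnegative integers. Write $\pi(k)^{-1}v=\sum c_b(k)v^b$. Lemma \ref{mult} gives
\begin{equation}\label{key}
y^{d/2}e^{-(y-1)q(k)}\Gamma_v(s)=\sum_bc_b(k)(1-s)^{n_b}[\pi(k)e^{sF}v^b].
\end{equation}
Taking $k=1$, we see that $\Gamma_v$ extends holomorphically to $|s|<1$ and is $O((1-|s|)^{-C})$ there. Then (\ref{key}) holds on this disc, on which $\operatorname{Re}y>1/2$.

Let $R_l(s)$ be the integral of (\ref{key}) against $\rho_l(q)e^{-lq}\varrho\,dk$. Put $c=\int_{\R^d}e^{-|x|^2}dx$. Uniformly on the disc,
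\[
\int_{\R^d}\rho_l(|x|^2)e^{-(y-1+l)|x|^2}dx=c\,(y-1+l)^{-d/2}+O(e^{-\epsilon l}).
\]
Since $(y-1+l)/y=l-(l-1)s$, the left side of (\ref{key}) yields
\begin{equation}\label{Rl}
c\,\Gamma_v(s)=(l-(l-1)s)^{d/2}R_l(s)+O\big(e^{-\epsilon l}(1-|s|)^{-C}\big).
\end{equation}

Now use the right side of (\ref{key}). By Lemma \ref{growth}, the $n$-th Taylor coefficient of $R_l$ is $O((1+n)^C)$. By Proposition \ref{agmon}, applied to $\Phi=\rho_l(q)e^{-lq}\varrho\,c_b\lambda$ with $\lambda$ in the unit ball of $\mathcal B$, it is $O(n^C2^{-l})$ for $n\ge C_1l^2$. The constants are independent of $l$. The $n$-th coefficient of $(l-(l-1)s)^{d/2}$ is $O(l^{d/2}e^{-n/l})$. Applying Cauchy's inequality to the error term in (\ref{Rl}), we find for $j\ge2C_1l^2$ that
\[
g_j=O\big(j^C(2^{-l}+e^{-j/(2l)}+e^{-\epsilon l})\big).
\]
The choice $l=\lfloor\sqrt{j/(2C_1)}\rfloor$ proves the first assertion.

If $\lambda\circ\Gamma_v$ is flat at $1$, then $\sum_j\lambda(g_j)j^n=0$ for all $n\ge0$. The function $\sum_j\lambda(g_j)\cos(t\sqrt j)$ is holomorphic in a strip about the real axis, and its Taylor series at $0$ vanishes. So it is zero. Its mean value on $\R$ is $\lambda(g_0)=\lambda(v)$.
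\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $G$ and $\chi$ be as in section 2. Let $V$ be any admissible, finitely generated, smooth Fr\'echet representation of $G$ of moderate growth.
\begin{description}
\item[i)] If $v\in V_K$, $\fk_2v=0$ and $Hv=\kappa v$, then the limit
\[
\beta(v)=\lim_{y\to\infty}y^{-(\kappa+d)/2}e^{y-1}[\pi(a_y)v]
\]
exists. It defines a linear map $\beta:\cC(V_K)\to V_\chi$ that is natural in $V$ and commutes with $\fz$ and $K_\chi$.
\item[ii)] The image of $\beta$ is dense.
\item[iii)] The map $\beta$ is injective.
\end{description}
\end{theorem}

Since the isotypic projections are continuous, we obtain

\begin{corollary}\label{types}
Every irreducible representation of $K_\chi$ has the same multiplicity, in $\{0,1,\dots,\infty\}$, in $V_\chi$ and in $\cC(V_K)$. If these multiplicities are all finite, then $\beta$ is an isomorphism onto the $K_\chi$-finite vectors of $V_\chi$.
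\end{corollary}

\begin{proof}[Proof (of theorem)]
The limit exists by Proposition \ref{asym}. It gives a natural $K_\chi$-map $\beta:X^{(1)}\to V_\chi$. By Corollary \ref{rapid}, each $v\in X$ defines a $V_\chi$-valued distribution on $U$,
\[
D_v(\phi)=\sum_j\int\phi(k)[\pi(k)v_j]\,dk=\lim_{s\to1^-}\int\phi(k)[\pi(k)e^{sF}v]\,dk.
\]
Suppose that $v$ is in the top $H$-eigenspace of an irreducible $K$-submodule. By Lemma \ref{mult}, the last integrand is $\phi(k)y^{d/2}e^{-(y-1)q(k)}\Gamma_{\pi(k)v}(s)$, and the Gaussian concentrates on $K_\chi$. Hence there is a constant $c'>0$ such that
\begin{equation}\label{Dtop}
D_v(\phi)=c'\int_{K_\chi}\phi(k)\,k\beta(v)\,dk\qquad(v\in X^{(1)}).
\end{equation}

For $x\in\fg_\C$ and any $v\in X$ we have
\begin{equation}\label{comm}
\pi(x)v_j=(xv)_j-([F,x]v)_{j-1}+\tfrac12([F,[F,x]]v)_{j-2}.
\end{equation}
So in a sum over $j$, replacing $v$ by $xv$ has the same effect as inserting $\pi(\gamma x)$ in front of $v_j$. With (\ref{gamma}) this gives
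\begin{equation}\label{Drules}
D_{E_uv}=\omega_uD_v\quad(u\in J),\qquad D_{(H_u+E_u)v}(\phi)=-D_v(h_u\phi)\quad(u\in J_-).
\end{equation}

If $v\in X^{(n)}$, then $D_v$ is killed by all monomials of degree $n$ in the coordinates $\omega_u$, $u\in J_-$. In particular every $D_v$ is supported on $K_\chi$. For $u\in J_+$ the function $\omega_u-\psi(E_u)$ vanishes to second order there, so
\begin{equation}\label{D2}
D_v=0\qquad\text{for }v\in(\ker\psi)X^{(2)}.
\end{equation}
By (\ref{Dtop}), $\beta$ therefore factors through $\cC(X)$.

Let $z\in\fz\cap\fs$ and $v\in X^{(1)}$. With bases $z_a$ of $\fz\cap\fs$ and $u_a$ of $J_+$, write $k^{-1}z=\sum b_a(k)z_a+\sum b'_a(k)h_{u_a}$. Then
\[
zD_v(\phi)=\sum D_{z_av}(b_a\phi)+\sum D_{(H_{u_a}+E_{u_a})v}(b_a'\phi).
\]
The second sum is zero by (\ref{Dtop}), since its vectors lie in $X^{(1)}$ and $b_a'$ vanishes on $K_\chi$. In the first sum, (\ref{D2}) allows us to replace $z_av$ by a representative of its class in $X^{(1)}$. Now use (\ref{Dtop}) and let $\phi|_{K_\chi}$ concentrate at $1$. We find that $\beta$ commutes with $z$. This proves (i).

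\medskip
We will now prove (ii). Let $\lambda\in Wh_\chi(V)$ vanish on the image of $\beta$, and put $X'=\{v\in X\mid\lambda\circ D_v=0\}$. By (\ref{Dtop}) and (\ref{Drules}), $X'$ contains $X^{(1)}$ and is stable under $\fs_2$ and $H_{J_-}$. For $\delta\in S(\fs_2)$, the distribution $D_{\delta v}$ is $D_v$ times a smooth function that equals $\psi(\delta)$ on the support of $D_v$. So Lemma \ref{Q} applies, and $X'=X$.

The $n$-th derivative of $\int\phi(k)\lambda(\pi(k)e^{sF}v)\,dk$ at $s=1$ is $\lambda(D_{F^nv}(\phi))$. So this function is flat at $1$, for all $v$ and $\phi$. Now let $v$ lie in an irreducible $K$-submodule. Apply $\lambda$ to (\ref{key}), and integrate against a function in $C_c^\infty(U)$ that equals $\varrho$ near $K_\chi$. The right side is flat at $1$, and the left side is $(c+o(1))\lambda(\Gamma_v(s))$. By Proposition \ref{asym}, $\lambda(v)=0$. Thus $\lambda=0$, and (ii) follows from the Hahn--Banach theorem.

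\medskip
It remains to prove (iii). Suppose that $\beta$ has a nonzero kernel. By Lemma \ref{local} there is a finite dimensional $L$-stable space $Y\subset X^{(1)}$ with $\beta(Y)=0$ that is not killed by any power of $\Delta$. We will reach a contradiction by Fourier analysis on $N$.

Let $\widetilde V$ be the smooth contragredient of $V$. If $Hv=\kappa v$ and $\ell\in\widetilde V$, then $|\kappa-2j|^n|\ell(v_j)|=|(H^n\ell)(v_j)|$. By Lemma \ref{growth}, the series
\[
\hat v=\sum_jv_j
\]
therefore converges weakly in $\widetilde V'$ for every $v\in X$. The map $v\mapsto\hat v$ is injective, because $v$ and $\hat v$ have the same component of highest $H$-weight. By (\ref{comm}), $\widehat{xv}=\gamma(x)\hat v$.

For a Schwartz function $\varphi(\zeta)=\int_\fn\check\varphi(x)e^{i\zeta(x)}dx$ on $\fn^*$, put $\pi(\varphi)=\int\check\varphi(x)\pi(\exp x)\,dx$. This operator acts on $V$ and on $\widetilde V'$. With $\varphi^m(\zeta)=\varphi(\zeta\circ Ad(m))$, we have for $x\in\fn$ and $m\in M$
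\begin{equation}\label{calc}
\pi(\varphi)\pi(x)=\pi(i\zeta(x)\varphi),\qquad\pi(m)\pi(\varphi)\pi(m)^{-1}=\pi(\varphi^m).
\end{equation}
Consider the distributions $\varphi\mapsto\ell(\pi(\varphi)\hat v)$ with $\ell\in\widetilde V$ and $v\in Y$. They are Fourier transforms of continuous functions of polynomial growth of a fixed degree, so their orders are bounded. Let $\Sigma\subset\fn^*$ be the closure of the union of their supports.

\begin{claim}\label{notin}
$\chi\notin\Sigma$.
\end{claim}

We first show that the claim suffices. Let $u\in J_+$, $m=\exp h_u$, $v\in Y$ and $\varphi\in C_c^\infty(\fn^*)$. Then
\begin{equation}\label{equiv}
\pi(m)\pi(e^{\zeta(e)}\varphi)\hat v=\pi(e^{\zeta(e)}\varphi^m)\,\widehat{e^{H_u}v}.
\end{equation}
To see this, move $\pi(m)$ to the right side and differentiate along $\exp(th_u)$. By (\ref{calc}), commuting $h_u$ past the factor $e^{\zeta(e)}$ produces the multiplier $2\zeta(e_u)$, which is the operator $-2i\pi(e_u)$. The derivative therefore vanishes, since $\widehat{H_uv}=(h_u-2ie_u)\hat v$.

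By (\ref{equiv}), $\Sigma$ is stable under $\exp h_{J_+}$. Next take $m=a_y^{-1}$ and $\varphi$ supported in $\{\zeta(e)<0\}$. As $y\to\infty$, the function $e^{\zeta(e)}\varphi(\zeta/y)$ tends to $0$ exponentially in each Schwartz seminorm. The operators $\pi(m)^{-1}$ and $y^{-H/2}|_Y$ grow at most polynomially. So (\ref{equiv}) shows that $\zeta(e)\ge0$ on $\Sigma$. Also $e_u\hat v=0$ for $u\in J_-$ and $v\in Y$, because $E_uv=0$. By (\ref{cone}), $\Sigma\subset\overline{\mathcal O}$. The claim and the invariance of $\Sigma$ now give $\Sigma\subset\overline{\mathcal O}\setminus\mathcal O$.

By Lemma \ref{delta}, $\gamma(\Delta)\in S(\fn_\C)$ multiplies our distributions by a polynomial that vanishes on $\Sigma$. Since their orders are bounded, a fixed power of this polynomial kills all of them ([H\"o], Theorem 2.3.3). So $\widehat{\Delta^nv}=0$ for some $n$ and all $v\in Y$. Thus $\Delta^nY=0$, a contradiction.

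We turn to the proof of Claim \ref{notin}. For $\ell\in\widetilde V$ and $w\in V$, let $b_{\ell,w}$ be the distribution $\varphi\mapsto\ell(\pi(\varphi)w)$. These distributions again have bounded order. By (\ref{calc}), the derivative of $b_{\ell,w}$ along the vector field of $x\in\fm$ is a linear combination of $b_{x\ell,w}$, $b_{\ell,xw}$ and $b_{\ell,w}$. These vector fields span the tangent spaces of the open orbit of $\chi$. By Sobolev's lemma, $b_{\ell,w}$ is a smooth function on that orbit, and it depends continuously on $(\ell,w)$.

Put $\lambda_\ell(w)=b_{\ell,w}(\chi)$. For a suitable $p$, the map $\ell\mapsto\lambda_\ell$ is continuous from $\widetilde V$ to $\mathcal B$. The value of $b_{\ell,w}$ at $\chi\circ Ad(m)$ is a Jacobian factor times $\lambda_{m\ell}(\pi(m)w)$. The map $(k,u)\mapsto\chi\circ Ad(k\exp h_u)$ on $K_M\times J_+$ is a submersion at $(1,0)$. So for $\varphi$ supported in a fixed small neighborhood of $\chi$ we can write
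\[
\ell(\pi(\varphi)w)=\int_{J_+}\Psi_{\Phi_u,w}(\exp h_u)\,du.
\]
Here $(k,u)\mapsto\Phi_u(k)$ is a smooth $\mathcal B$-valued function, independent of $w$, with compact support in $U\times\{|h_u|<r\}$. Put $w=v_j$ and sum over $j$. By Corollary \ref{rapid}, the sum can be taken under the integral. It is thus enough to show that
\begin{equation}\label{vanish}
\sum_j\Psi_{\Phi,v_j}(\exp h_u)=0\qquad(v\in Y,\ \operatorname{supp}\Phi\subset U,\ u\in J_+,\ |h_u|<r).
\end{equation}

For $u=0$, the argument that gave (\ref{Dtop}) shows that the sum equals $c'\int_{K_\chi}\Phi(k)(k\beta(v))\,dk$, which is $0$. For general $u$, let $0\le t\le1$ and put
\[
m_t=\exp(th_u),\qquad\Phi^t(k)=e^{\langle e,km_te-km_1e\rangle}\Phi(k),\qquad v^t=e^{-tH_u}v\in Y.
\]
By (\ref{comm}) and Corollary \ref{rapid}, we may differentiate $\sum_j\Psi_{\Phi^t,(v^t)_j}(m_t)$ term by term. The derivatives of $\Phi^t$, $m_t$ and $v^t$ insert $-2ie_u$, $h_u$ and $-\gamma H_u$, respectively, in front of $(v^t)_j$. These add up to $0$ by (\ref{gamma}). So the sum is constant in $t$, and it vanishes at $t=0$. This proves (\ref{vanish}), the claim, and the theorem.
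\end{proof}

\section{Bessel models for groups of tube type.}

In this section $G$ is simple, $G/K$ is Hermitian of tube type, and $P$ is the Siegel parabolic subgroup.

We begin with the characters considered in [GW], for which $e-f$ spans the center of $\fk$. Then $M_\chi=K_M$, $L=K$ and $d=0$. The space $\fs_2$ is one of the two irreducible summands of $\fs_\C$, and $\cC(X)=X_\psi$. We may take $\Delta$ to be the Jordan determinant. Let $\xi$ be the character by which $K$ acts on it.

\begin{theorem}\label{compact}
Let $\chi$ be as just described, and let $V$ be arbitrary. For each irreducible representation $\tau$ of $K_M$, the map $\beta$ induces an isomorphism of finite dimensional spaces
\[
Wh_{\chi,\tau}(V)\cong\Hom_{K_M}\big((V_K)_\psi,\tau\big).
\]
For each irreducible representation $\mu$ of $K$ and all sufficiently large $n$,
\begin{equation}\label{stable}
\sum_\tau[\mu|_{K_M}:\tau]\,\dim Wh_{\chi,\tau}(V)=\dim\Hom_K(\mu\otimes\xi^n,V).
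\end{equation}
\end{theorem}

\begin{proof}
By the proof of Lemma \ref{local} and Frobenius reciprocity,
\[
\Hom_{K_M}(\mu,X_\psi)=\Hom_K(\mu,X[\Delta^{-1}])=\varinjlim_n\Hom_K(\mu\otimes\xi^n,X),
\]
with transition maps given by $\Delta$. Every $\tau$ occurs in some $\mu$. By Corollary \ref{types}, it therefore suffices to show that the transition maps are bijective for large $n$.

Embed $X$ in a representation $I=I(\mathcal E)$ with $P_o\subset P$. Since $\psi(\Delta)\ne0$, the character $\xi$ is trivial on $K_M$. So it is a function on $P\backslash G$. Multiplication by $\xi^n$ identifies the $\mu$-isotypic part of $I$ with the $\mu\otimes\xi^n$-isotypic part. In particular the dimensions in our direct system are bounded.

On the $\mu$-isotypic part, $\xi^{-n-1}\Delta\xi^n$ is a polynomial in $n$. Its coefficient of degree $\deg\Delta$ is multiplication by $\xi^{-1}\Delta(\eta)$, where $\eta$ is the $\fs_2^*$-valued function $\eta(x)=(x\xi)/\xi$. This multiplier is $K$-invariant, hence constant.

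Now $E_u\equiv\frac12H_u$ modulo $(\fm+\fn)_\C$, so at the identity $\eta(E_u)=\frac12d\xi(H_u)$. The form $d\xi$ is a nonzero multiple of $B(H,\cdot)$. Thus $\eta$ is there a nonzero multiple of $\psi$, and the constant is not zero. It follows that the transition maps are injective for large $n$. As the dimensions are bounded, they are eventually bijective.
\end{proof}

If $V$ is induced from a representation $\sigma$ of $M$, the right side of (\ref{stable}) is $\dim\Hom_{K_M}(\mu,\sigma)$. Bruhat theory ([GW], Proposition 9) gives $\dim Wh_{\chi,\tau}(V)\le\dim\Hom_{K_M}(\sigma,\tau)$. So (\ref{stable}) forces equality for every $\tau$, which is the multiplicity formula of [GW].

As an example take $G=Sp(2,\R)$, so that $K=U(2)$ and $K_M=O(2)$. Choose coordinates in which $\fs_2$ has highest weight $(2,0)$. Let $m(a,b)$ be the multiplicity in $V$ of the $K$-type $(a,b)$, with $m(a,b)=0$ for $a<b$. If $\tau$ is the two dimensional representation with weights $\pm t$, then for every $V$
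\[
\dim Wh_{\chi,\tau}(V)=m(2n+t,2n)-m(2n+t-2,2n)\qquad(n\gg0).
\]
For $\tau=\det^b$ with $b=0,1$, the dimension is $m(2n+b,2n+b)$ for $n\gg0$.

When $M_\chi$ is not compact, Theorem \ref{main} embeds $Wh_{\chi,\tau}(V)$ in an algebraically defined space. We finish by showing that this embedding is onto.

\begin{theorem}\label{auto}
Assume that $G$ is contained in its complexification $G_\C$, and let $\chi$ be any generic character. Let $V$ be arbitrary, and let $\tau$ be a finite dimensional representation of $M_\chi$. Then $T\mapsto T\circ\beta$ is an isomorphism of finite dimensional spaces
\[
Wh_{\chi,\tau}(V)\longrightarrow\Hom_{\fz,K_\chi}(\cC(V_K),\tau).
\]
\end{theorem}

\begin{proof}
The map is injective by Theorem \ref{main}(ii). If it is surjective for $V_1$, then it is surjective for every quotient $V_1/V_2$. Indeed, an algebraic functional for the quotient pulls back to $T\circ\beta$ with $T\in Wh_{\chi,\tau}(V_1)$. By Theorem \ref{main}(ii) for $V_2$, the map $T$ vanishes on $V_2$. We will write $V$ as a quotient of a representation for which dimensions can be counted, following the method of [W1], Chapter 11.

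Let $n$ be the real rank of $G$. By Sylvester's law for Euclidean Jordan algebras, we may assume that $e=\sum e_a$ and $h=\sum h_a$. Here $(e_a,h_a,-\theta e_a)$, $1\le a\le n$, are commuting TDS attached to the long restricted roots, and the signature of $\chi$ is absorbed in the signs of the $e_a$. The $h_a$ span $\fa_o$. We have $h_a=h_{u_a}$ for a Jordan frame $u_1,\dots,u_n$ of $J_+$. The group $M_o$ fixes the center of $\fk$, hence each $e_a$, so $M_o\subset K_\chi$. The Weyl group of $M$ is $S_n$. Let $W_\chi\subset S_n$ be the subgroup induced by the normalizer of $\fa_o$ in $K_\chi$, and put $\iota=[S_n:W_\chi]$.

\medskip
\emph{The covering module.} Choose a finite dimensional $G$-module $W$ and a $K$-map $W\to X$ whose image generates $X$. This map is a $K$-fixed vector $v_0\in X\otimes W^*$, and $X$ is a quotient of $U(\fg)v_0\otimes W$.

Let $\mathbb D\cong S(\fa_{o,\C})^{W_G}$ be the algebra of invariant differential operators on $G/K$, where $W_G$ is the restricted Weyl group. For a finite dimensional $\mathbb D$-module $\mathcal A$, put
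\[
\mathcal Y(\mathcal A)=\big(U(\fg)/U(\fg)\fk\big)\otimes_{\mathbb D}\mathcal A .
\]
Then $U(\fg)v_0$ is a quotient of $\mathcal Y(\mathbb Dv_0)$. Each completed local ring of $S(\fa_{o,\C})$ is free over the corresponding completed local ring of $\mathbb D$. Hence $\mathbb Dv_0$ is a quotient, as a $\mathbb D$-module, of a finite dimensional $\fa_o$-module $\mathcal A$ all of whose weights have dominant real part.

Let $V_1$ be the Casselman--Wallach completion of $X_1=\mathcal Y(\mathcal A)\otimes W$. It maps onto $V$. So it suffices to prove that
\begin{equation}\label{count}
\dim\Hom_{\fz,K_\chi}(\cC(X_1),\tau)\le\iota\,\dim\mathcal A\,\dim\Hom_{M_o}(W,\tau)\le\dim Wh_{\chi,\tau}(V_1).
\end{equation}

\medskip
\emph{The first inequality.} Using a composition series, we may assume $\dim\mathcal A=1$. Filter $X_1$ by degree in the first factor. Then $\operatorname{gr}X_1$ is a quotient of $S(\fs_\C)\otimes W$ that is killed by the $K$-invariants of positive degree.

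Give a vector of degree $\le t$ and $H$-weight $\kappa$ the new degree $\le2t-\kappa$. The new filtration is bounded below and is stable under $\fs_2$ and $L$. By complete reducibility under $K$ and Lemma \ref{local}, it induces compatible filtrations on $\cC(X_1)\subset(X_1)_\psi$, with graded spaces $\cC(\operatorname{gr}X_1)\subset(\operatorname{gr}X_1)_\psi$. An element of $\fz\cap\fs$ raises the new degree by $2$, and it acts on the graded spaces by multiplication.

The space $\cC(S(\fs_\C)\otimes W)$ consists of the $\exp\fk_2$-equivariant polynomial maps from $-2F+\fs_0+\fs_2$ to $W$. Since $[E_u,F]=H_u$, this affine space is the product of $\exp\fk_2$ and the slice $-2F+(\fz\cap\fs)_\C+\fs_2$. Dividing by $\fz\cap\fs$ amounts to restricting to $-2F+\fs_2\cong J_{+,\C}$. Consequently $\cC(X_1)$ is generated over $\fz$ by a $K_\chi$-module that is a quotient of
\[
\big(\C[J_+]/\mathcal R_+\C[J_+]\big)\otimes W .
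\]
Here $\mathcal R$ is the restriction of $S(\fs_\C)^K$ to $-2F+\fs_2$, and $\mathcal R_+$ is its part of positive degree.

For nonzero $t_a$, the element $F+\sum t_a^2E_{u_a}$ is $K_\C$-conjugate to $\sum t_ah_a$. As $W_G$ is of type $C_n$, restriction to $\mathfrak c=\sum\C u_a$ identifies $\mathcal R$ with $\C[\mathfrak c]^{S_n}$. The reductive algebra $(\fz\cap\fk)+h_{J_+}$ has $\fa_o$ as a Cartan subspace. By [KR], $\C[J_+]$ is free over its $(\fz\cap\fk)$-invariants. These form the ring of invariants of a subgroup of $S_n$, which is free over $\mathcal R$.

So $\Hom_{K_\chi}(\tau,\C[J_+]\otimes W)$ is a graded free $\mathcal R$-module, and its rank bounds the left side of (\ref{count}). Restriction to $\mathfrak c$ embeds it in $(\C[\mathfrak c]\otimes\Hom_{M_o}(\tau,W))^{W_\chi}$. The latter has rank $\iota\dim\Hom_{M_o}(W,\tau)$, as required.

\medskip
\emph{The second inequality.} Take $P_o\subset\theta P$. By Kostant's theorem [K], the $K$-fixed vector of a spherical principal series is cyclic if the parameter has dominant real part. Hence $V_1$ maps onto $I(\mathcal E)$, where $\mathcal E$ is $\mathcal A\otimes W$ with the usual $\rho$-shift. We construct functionals on $I(\mathcal E)$ by Bernstein's method, as in [GSS].

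Put $R=M_\chi N$. The double cosets $P_owR$, $w\in S_n/W_\chi$, are open, and each has stabilizer $M_o$. They are distinct, because the elements $we$ are distinguished by the signs of their principal minors. Consider the functions $\mathcal K:G\to\Hom(\mathcal E,\tau)$ that vanish off these double cosets and satisfy
\begin{equation}\label{kernel}
\mathcal K(bgg')=\delta_o(b)\,(\tau\otimes\chi)(g')^{-1}\,\mathcal K(g)\,b^{-1}\qquad(b\in P_o,\ g'\in R).
\end{equation}
Here $\delta_o$ is the character that defines densities on $P_o\backslash G$. The dimension of the space of these functions is the middle term of (\ref{count}). Distributions on $G$ satisfying (\ref{kernel}) are the same as elements of $Wh_{\chi,\tau}(I(\mathcal E))$.

The open orbit of $P_{o,\C}\times R_\C$ in $G_\C$ has reductive stabilizer, so it is affine. Its complement is therefore the zero set of a regular semi-invariant $\mathcal P$, which we may take to be nonnegative on $G$. By \L{}ojasiewicz's inequality, $\mathcal K$ and its derivatives are locally bounded by negative powers of $\mathcal P$. So $\mathcal P^s\mathcal K$ is as differentiable as we wish for $\operatorname{Re}s$ large.

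By (\ref{kernel}), the span of the matrix entries of $\mathcal K$ over $\C[G_\C][\mathcal P^{-1}]$ is stable under all vector fields. It is finitely generated over this ring, so it is holonomic. Bernstein's functional equation [B] now continues $\mathcal P^s\mathcal K$ to a meromorphic family of distributions. This family satisfies (\ref{kernel}) up to a character that is trivial at $s=0$.

Let $\mathcal K$ run through a basis, and let $\Lambda$ be the free module spanned by these families over the ring of holomorphic germs at $s=0$. The elements of $\Lambda$ without a pole at $0$ form a free submodule $\Lambda_0$ of the same rank. Suppose that an element of $\Lambda_0$ vanishes at $0$. Restriction to the open double cosets shows that it lies in $s\Lambda$, and hence in $s\Lambda_0$. So evaluation at $0$ embeds $\Lambda_0/s\Lambda_0$ in $Wh_{\chi,\tau}(I(\mathcal E))$. This proves (\ref{count}) and the theorem.
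\end{proof}

\begin{center}
{\Large References}
\end{center}

\noindent[B] I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter, Funct. Anal. Appl., 6 (1972), 273-285.

\noindent[FK] J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.

\noindent[FNO] J. Frahm, K.-H. Neeb, G. \'Olafsson, Nets of standard subspaces on non-compactly causal symmetric spaces, preprint, 2023.

\noindent[G] R. Gomez, The Bessel-Plancherel theorem and applications, Thesis, U.C. San Diego, 2011, arXiv:1211.5879.

\noindent[GW] R. Gomez, N. R. Wallach, Bessel models for general admissible induced representations: the compact stabilizer case, arXiv:1011.6621.

\noindent[GSS] D. Gourevitch, S. Sahi, E. Sayag, Analytic continuation of equivariant distributions, Int. Math. Res. Not., 2019.

\noindent[H\"o] L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, Berlin, 1983.

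\noindent[Hu] A. Huckleberry, On certain domains in cycle spaces of flag manifolds, Math. Ann., 323 (2002), 797-810.

\noindent[K] B. Kostant, On the existence and irreducibility of certain series of representations, Bull. Amer. Math. Soc., 75 (1969), 627-642.

\noindent[KR] B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math., 93 (1971), 753-809.

\noindent[KS] B. Kr\"otz, R. J. Stanton, Holomorphic extensions of representations: (I) automorphic functions, Ann. of Math., 159 (2004), 641-724.

\noindent[LY] I. Losev, S. Yu, On Harish-Chandra modules over quantizations of nilpotent orbits, arXiv:2309.11191.

\noindent[M] T. Matsuki, Stein extensions of Riemann symmetric spaces and some generalization, J. Lie Theory, 13 (2003), no. 2.

\noindent[PS] A. Pitale, R. Schmidt, Bessel models for lowest weight representations of $GSp(4,\R)$, arXiv:0809.0482.

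\noindent[PT] D. Prasad, R. Takloo-Bighash, Bessel models for $GSp(4)$, arXiv:0712.2092.

\noindent[S] T. Simon, Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown, arXiv:2403.13572.

\noindent[W1] N. R. Wallach, Real Reductive Groups II, Academic Press, Boston, 1992.

\noindent[W2] N. R. Wallach, Generalized Whittaker vectors for holomorphic and quaternionic representations, Comment. Math. Helv., 78 (2003), 266-307.

\noindent[Y] H. Yamashita, Cayley transform and generalized Whittaker models for irreducible highest weight modules, Ast\'erisque, 273 (2001), 81-137.

\end{document}
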